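\documentclass[12pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Tu{\mathbb{T}^1}
\newcommand\intT{\int_0^T}
\newcommand\nr[1]{\left\|#1\right\|}
\newcommand\nor[2]{\left\|#1\right\|_{#2}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{rmrk}{Remark}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prpstn}{Proposition}[section]

\title{A short proof of global controllability and stabilization for the cubic Schr\"odinger equation on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Laurent's theorems on exponential stabilization and large time exact controllability of the cubic Schr\"odinger equation in $L^2$, on the circle or on an interval. Both follow from one inequality, obtained by solving a scalar differential equation for each Fourier coefficient of an exponentially weighted solution. No compactness argument or unique continuation theorem is used, and the control time is bounded explicitly in terms of the mass. The $H^s$ regularity of the control comes from translation invariance.
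\end{abstract}

\vspace{0.2 cm}{\bf AMS subject classifications.} 93B05, 93D15, 35Q55

\tableofcontents

\section*{Introduction}
This article is about the cubic Schr\"odinger equation on $\Tu=\R/2\pi\Z$ with an internal control $g$,
\begin{equation}\label{control}
i\partial_t u+\partial_x^2u=\lambda|u|^2u+g,\qquad u(0)=u_0\in L^2(\Tu),
\end{equation}
where $\lambda\in\R$ has either sign, and about its damped version
\begin{equation}\label{damped}
i\partial_t u+\partial_x^2u+ia(x)^2u=\lambda|u|^2u,\qquad u(0)=u_0\in L^2(\Tu).
\end{equation}
Solutions are taken in $C([0,T],L^2)\cap L^4([0,T]\times\Tu)$. They coincide with the solutions in the Bourgain space $X^{0,b}_T$, $1/2<b\le 5/8$, see Remark \ref{rmkXsb}.

Our purpose is to give a simpler proof of the following two theorems of C.~Laurent \cite{Laurent}. The explicit bounds on $\gamma$ and $T$ are not in \cite{Laurent}. They are a by-product of the method.

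\begin{thrm}\label{thmstab}
Let $a\in L^\infty(\Tu)$ be real, with $a^2>\eta>0$ on a nonempty open set. Given $R_0>0$, there is $\gamma>0$ such that the solutions of \eqref{damped} with $\nor{u_0}{L^2}\le R_0$ satisfy
\[
\nor{u(t)}{L^2}\le 2e^{-\gamma t}\nor{u_0}{L^2},\qquad t\ge0.
\]
One can take $\gamma\ge\exp(-C_1(1+R_0^4))$, where $C_1$ depends only on $a$ and $\lambda$.
\end{thrm}

\begin{thrm}\label{thmcontrol}
Let $\omega\subset\Tu$ be open and nonempty, and let $R_0>0$. There are $T>0$ and $C>0$ with the following property. If $u_0$ and $u_1$ have $L^2$ norm at most $R_0$, there is a control $g\in C([0,T],L^2)$, compactly supported in $]0,T[\times\omega$, with $\nor{g}{L^\infty([0,T],L^2)}\le C$, for which the solution of \eqref{control} satisfies $u(T)=u_1$. If $u_0,u_1\in H^s$ for some $s\ge0$, this same control belongs to $C([0,T],H^s)$.

One can take $T\le\exp(C_2(1+R_0^4))$, where $C_2$ depends only on $\omega$ and $\lambda$.
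\end{thrm}

Both statements also hold on $]0,\pi[$ with Dirichlet or Neumann conditions, see Remark \ref{rmkDN}.

The proof in \cite{Laurent}, surveyed in \cite{survey}, adapts the scheme of B.~Dehman, P.~G\'erard and G.~Lebeau \cite{DGL}. Stabilization is obtained there by contradiction, from a theorem on propagation of compactness, a theorem on propagation of regularity, both in Bourgain spaces, and the unique continuation theorem of V.~Isakov \cite{Isakov}. The regularity of the control rests on commutator and trilinear estimates whose leading constants must be independent of $s$. Local controllability was proved independently by L.~Rosier and B.-Y.~Zhang \cite{RZ}.

Direct arguments based on Carleman estimates are known in neighbouring situations. K.~Le Balc'h and J.~Martin \cite{LBM} treat the defocusing equation with $H^1$ data, and obtain decay constants independent of the data. L.~Zhang and X.~Li \cite{ZL} treat $L^2$ data in any time, for globally Lipschitz and logarithmic nonlinearities. Neither result contains the theorems above, and we know of no other proof of them in full generality.

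Let us outline the argument. We regard \eqref{damped} as a linear equation with potential $V=\lambda|u|^2-ia^2$. Our only dispersive input is the estimate of J.~Bourgain \cite{Bourgain} (see also \cite[Proposition 2.13]{Tao})
\begin{equation}\label{bourgain}
\nor{u}{L^4(\R\times\Tu)}\le C\nor{u}{X^{0,3/8}},\qquad
\nor{u}{X^{0,b}}=\big\|e^{-it\partial_x^2}u\big\|_{H^b(\R,L^2)}.
\end{equation}
It implies $\int_I\nor{V}{L^2}^2dt\le M|I|^{1/2}$ on short time intervals $I$. For such potentials we prove
\begin{equation}\label{key}
\intT\nor{u}{L^2}^2dt\le K\Big(\nor{u(0)}{L^2}^2+\nor{u(T)}{L^2}^2+\intT\nor{u}{L^2(\omega)}^2dt\Big)
\end{equation}
with $K$ \emph{independent of $T$}. To do so, we cut the circle at a point of $\omega$, multiply $u$ by $e^{\beta x}$ and expand in the functions $e^{ikx}$, $k\in\Z+\frac12$. The $k$-th mode is then damped at rate $2\beta|k|$, forward in time if $k<0$ and backward if $k>0$. The potential contributes a factor $M\sum_k(\beta|k|)^{-3/2}$, which is small for large $\beta$.

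Theorem \ref{thmstab} follows at once from \eqref{key} and the mass identity. The case $V=0$ of \eqref{key} gives linear observability, hence controllability near $0$ by the implicit function theorem. Finally, the control is a smooth function, in the $L^2$ topology, of the data and of the spatial cutoff, and this function commutes with translations. That alone forces it to preserve $H^s$, so we never estimate the equation in $H^s$.

Several of these ideas have a history. The linear exponential weight, with separate treatment of positive and negative frequencies, is used on $\R^n$ by C.~Kenig, G.~Ponce and L.~Vega \cite{KPV}. The half-integer frequencies are the device of P.~H\"ahner \cite{Hahner}. J.~Bourgain, N.~Burq and M.~Zworski \cite{BBZ} cut the circle in the same way to treat rough potentials independent of time. Obtaining regularity from a symmetry is the parameter trick of S.~Angenent \cite{Angenent} and of J.~Escher, J.~Pr\"uss and G.~Simonett \cite{EPS}, and a similar argument appears in D.~Ebin and J.~Marsden \cite{EM}. The linear control is given by the HUM method of J.-L.~Lions \cite{Lions}. The combination of damping, local control and time reversal is that of \cite{DGL,Laurent}. What we add is the observation that the factor $|I|^{1/2}$ makes the weighted estimate close in $L^2_{t,x}$, uniformly in $T$, together with the use of the parameter trick for the control.

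Some intermediate results of \cite{Laurent}, namely observability and local controllability, hold in arbitrarily short time. We obtain them only in large time, which is all that the two theorems require.

\bigskip

\textbf{Notation.} From now on $\nr{\cdot}$ is the norm of $L^2(\Tu)=L^2(0,2\pi)$, and $\tau_hf(x)=f(x+h)$. A map between Banach spaces is called smooth if it is $C^\infty$ over $\R$. For a compact interval $I$, we set $Y(I)=C(I,L^2)\cap L^4(I\times\Tu)$, with the norm
\[
\nor{u}{Y(I)}=\sup_{t\in I}\nr{u(t)}+|I|^{-1/8}\nor{u}{L^4(I\times\Tu)}.
\]

\section{An estimate for the linear equation}
This section and the next one contain standard material on the Cauchy problem. The constants $C$, $C_0$ and $c$ in them are absolute.

We use the Christ--Kiselev lemma \cite{CK}, \cite[Lemma 2.4]{Tao}, in the following form. Let $E,F$ be Banach spaces and let $\mathcal K:I\times I\to\mathcal L(E,F)$ be continuous. If $f\mapsto\int_I\mathcal K(t,t')f(t')\,dt'$ has norm $A$ from $L^{4/3}(I,E)$ to $L^4(I,F)$, then the same integral restricted to $t'<t$ has norm at most $CA$.

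\begin{lmm}\label{lemlin}
Let $I=[t_0,t_0+\delta]$ with $\delta\le1$, $v\in L^2$ and $f\in L^{4/3}(I\times\Tu)$. The solution of $i\partial_tu+\partial_x^2u=f$, $u(t_0)=v$, belongs to $Y(I)$, and
\begin{gather}
\nor{u}{Y(I)}\le C\big(\nr{v}+\delta^{1/8}\nor{f}{L^{4/3}(I\times\Tu)}\big),\label{strich}\\
\nr{u(t)}^2=\nr{v}^2+2\,\mathrm{Im}\int_{t_0}^t\int_{\Tu}f\overline u.\label{masslin}
\end{gather}
\end{lmm}
\begin{proof}
Take $t_0=0$. By density, we may assume that $v$ and $f$ are trigonometric polynomials in $x$ of degree at most some $N$, with coefficients continuous in $t$. Then \eqref{masslin} is clear, and
\[
u(t)=e^{it\partial_x^2}v-i\int_0^te^{i(t-t')\partial_x^2}f(t')\,dt'.
\]
Fix $\psi\in C_0^\infty(\R)$ equal to $1$ on $[0,1]$. Since $\nor{\psi(\cdot/\delta)}{H^{3/8}}\le C\delta^{1/8}$, estimate \eqref{bourgain} applied to $\psi(t/\delta)e^{it\partial_x^2}v$, and then duality, give
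\[
\big\|e^{it\partial_x^2}v\big\|_{L^4(I\times\Tu)}\le C\delta^{1/8}\nr{v},\qquad
\Big\|\int_Ie^{-it'\partial_x^2}f(t')\,dt'\Big\|\le C\delta^{1/8}\nor{f}{L^{4/3}}.
\]
The second inequality, applied to $1_{[0,t]}f$, bounds the Duhamel term in $L^\infty(I,L^2)$. Composing the two inequalities and using the Christ--Kiselev lemma, we bound it in $L^4$ by $C\delta^{1/4}\nor{f}{L^{4/3}}$. No constant depends on $N$.
\end{proof}

\section{The Cauchy problem with source and damping}
\begin{prpstn}\label{propcauchy}
Let $T>0$, $u_0\in L^2$, $g\in C([0,T],L^2)$, and let $p\in L^\infty([0,T]\times\Tu)$ be real. The problem
\begin{equation}\label{general}
i\partial_tu+\partial_x^2u+ipu=\lambda|u|^2u+g,\qquad u(0)=u_0,
\end{equation}
has a unique solution in $Y([0,T])$, and the map $(u_0,p,g)\mapsto u$ is smooth.

If $g=0$, $p\ge0$ and $\nr{u_0}\le R$, then
\begin{equation}\label{mass}
\nr{u(t)}^2+2\int_0^t\int_{\Tu}p|u|^2=\nr{u_0}^2,
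\end{equation}
and every interval $I\subset[0,T]$ of length $|I|\le c(1+\nor{p}{L^\infty}+|\lambda|R^2)^{-2}$ satisfies
\begin{equation}\label{shortL4}
\int_I\nor{u(t)}{L^4}^4dt\le CR^4|I|^{1/2}.
\end{equation}
\end{prpstn}
\begin{proof}
Let $I=[t_0,t_0+\delta]$, $\delta\le1$, and $Y=Y(I)$. Let $\Gamma u$ be the solution given by Lemma \ref{lemlin} with datum $v$ and source $\lambda|u|^2u-ipu+g$. By \eqref{strich} and H\"older's inequality,
\begin{align*}
\nor{\Gamma u}{Y}&\le C_0\nr{v}+C_0\delta^{1/2}\big(|\lambda|\nor{u}{Y}^3+\nor{p}{L^\infty}\nor{u}{Y}+\nor{g}{L^\infty L^2}\big),\\
\nor{\Gamma u-\Gamma\tilde u}{Y}&\le C_0\delta^{1/2}\big(|\lambda|\nor{u}{Y}^2+|\lambda|\nor{\tilde u}{Y}^2+\nor{p}{L^\infty}\big)\nor{u-\tilde u}{Y}.
\end{align*}
Suppose that $\nr{v}+\nor{g}{L^\infty L^2}\le R$ and $\delta\le c(1+\nor{p}{L^\infty}+|\lambda|R^2)^{-2}$, with $c$ small. Then $\Gamma$ is a contraction of the ball of radius $2C_0R$ in $Y$, which gives a local solution. Uniqueness holds without restriction on the size, because for fixed $u$ and $\tilde u$ the factor in front of $\nor{u-\tilde u}{Y}$ tends to $0$ with $\delta$. As $\Gamma$ is a continuous real polynomial in $(u,v,p,g)$, the implicit function theorem shows that its fixed point is smooth in $(v,p,g)$.

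By \eqref{masslin} and Gronwall's lemma, $\nr{u(t)}$ stays bounded on $[0,T]$, uniformly on bounded sets of data. So a fixed number of local steps reaches the time $T$, and the solution map is smooth by composition. For $g=0$, \eqref{masslin} is \eqref{mass}. If moreover $p\ge0$, then $\nr{u(t_0)}\le R$ for all $t_0$, and the bound $\nor{u}{Y(I)}\le2C_0R$ gives \eqref{shortL4}.
\end{proof}

\begin{rmrk}\label{rmkXsb}
Let $X^{0,b}_T$ be the space of restrictions to $[0,T]$ of elements of $X^{0,b}$, with $1/2<b\le5/8$. It is contained in $Y([0,T])$, by \eqref{bourgain} and the Sobolev embedding in time. Conversely, if $u\in Y([0,T])$ solves \eqref{general}, then $f=i\partial_tu+\partial_x^2u$, extended by $0$, lies in $L^{4/3}\subset X^{0,-3/8}\subset X^{0,b-1}$, by the dual of \eqref{bourgain}. The standard inequality $\nor{u}{X^{0,b}_T}\le C_{b,T}(\nr{u(0)}+\nor{f}{X^{0,b-1}})$, see \cite[Proposition 2.12]{Tao}, gives $u\in X^{0,b}_T$. Thus our solution is also the unique solution in $X^{0,b}_T$, the class used in \cite{Laurent}.
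\end{rmrk}

\section{Propagation of mass}
We now prove the main inequality.

\begin{prpstn}\label{propkey}
Let $\omega\subset\Tu$ be open and nonempty, $T>0$ and $M\ge1$. Let $V\in L^2([0,T]\times\Tu)$ be complex valued, with
\begin{equation}\label{hypV}
\int_I\nr{V(t)}^2dt\le M|I|^{1/2}\quad\text{for all intervals }I\subset[0,T]\text{ with }|I|\le 1/M.
\end{equation}
Then every distributional solution $u\in C([0,T],L^2)$ of $i\partial_tu+\partial_x^2u=Vu$ satisfies \eqref{key} with $K=C_\omega e^{256\pi M}$, where $C_\omega$ depends only on $\omega$.
\end{prpstn}
\begin{proof}
After a translation, $0\in\omega$. Choose $\chi\in C_0^\infty(]0,2\pi[)$, $0\le\chi\le1$, equal to $1$ near $[0,2\pi]\setminus\omega$. Then $\chi'$ and $\chi''$ vanish outside $\omega$. On $]0,2\pi[$, set
\[
w=e^{\beta x}\chi u,\qquad\beta=64M.
\]
The functions $(2\pi)^{-1/2}e^{ikx}$, $k\in\Z+\frac12$, form an orthonormal basis of $L^2(0,2\pi)$. We write $f_k=(2\pi)^{-1/2}\int_0^{2\pi}fe^{-ikx}dx$ for the coefficients of a function $f$.

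Testing the equation against $\chi e^{(\beta-ik)x}$, which is a smooth function on $\Tu$, we find
\begin{gather*}
w_k'=i(\beta-ik)^2w_k-i(Vw)_k+ir_k,\\
r_k=2(\beta-ik)\,(e^{\beta x}\chi'u)_k+(e^{\beta x}\chi''u)_k.
\end{gather*}
The real part of $i(\beta-ik)^2$ is $2\beta k$. Put $\mu_k=2\beta|k|$, so that $\mu_k\ge\beta$. We solve this equation from $t=0$ if $k<0$, and from $t=T$ if $k>0$. Since $|(Vw)_k|\le\nr{V}\nr{w}$, we get in both cases
\begin{multline}\label{mode}
|w_k(t)|\le e^{-\mu_kt}|w_k(0)|+e^{-\mu_k(T-t)}|w_k(T)|\\
+\intT e^{-\mu_k|t-t'|}|r_k(t')|\,dt'+\intT e^{-\mu_k|t-t'|}\nr{V(t')}\nr{w(t')}dt'.
\end{multline}

Call $J_k(t)$ the last integral. Splitting $[0,T]$ on each side of $t$ into intervals of length $1/\mu_k\le1/M$ and using \eqref{hypV}, we obtain
\[
\intT e^{-\mu_k|t-t'|}\nr{V(t')}^2dt'\le2\sum_{j\ge0}e^{-j}M\mu_k^{-1/2}\le4M\mu_k^{-1/2}.
\]
By the Cauchy--Schwarz inequality,
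\[
\intT J_k^2\,dt\le4M\mu_k^{-1/2}\intT\!\!\intT e^{-\mu_k|t-t'|}\nr{w(t')}^2dt'dt\le8M\mu_k^{-3/2}\intT\nr{w}^2dt.
\]
We square \eqref{mode} and integrate in $t$, with Young's inequality for the term in $r_k$:
\begin{multline}\label{modeL2}
\intT|w_k|^2dt\le2|w_k(0)|^2+2|w_k(T)|^2\\
+16\intT\frac{|r_k|^2}{\mu_k^2}\,dt+32M\mu_k^{-3/2}\intT\nr{w}^2dt.
\end{multline}

It remains to sum over $k$. Since $|\beta-ik|\le2\mu_k$, Parseval's identity gives
\[
\sum_k\mu_k^{-2}|r_k|^2\le C_\omega e^{4\pi\beta}\nor{u}{L^2(\omega)}^2.
\]
Since $\sum_k|2k|^{-3/2}\le4$, we also have $32M\sum_k\mu_k^{-3/2}\le128M\beta^{-3/2}\le1/4$. The last term of \eqref{modeL2} is therefore absorbed by the left side, and
\[
\intT\nr{w}^2dt\le C_\omega e^{4\pi\beta}\Big(\nr{u(0)}^2+\nr{u(T)}^2+\intT\nor{u}{L^2(\omega)}^2dt\Big).
\]
As $\nr{u}^2\le\nr{w}^2+\nor{u}{L^2(\omega)}^2$, this proves \eqref{key}.
\end{proof}

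\section{Local controllability}\label{seclocal}
Fix $q\in C_0^\infty(\omega)$, $0\le q\le1$, equal to $1$ on a nonempty open set $\omega'$. Apply Proposition \ref{propkey} to $\omega'$ and $u=e^{it\partial_x^2}\Phi$, with $V=0$ and $M=1$, on a time interval of length $3K$. Since the free flow is unitary, we get
\begin{equation}\label{obs}
\nr{\Phi}^2\le\int_1^{T_0-1}\big\|e^{it\partial_x^2}\Phi\big\|_{L^2(\omega')}^2dt,\qquad T_0=3K+2.
\end{equation}
Fix $\varphi\in C_0^\infty(]0,T_0[)$, $0\le\varphi\le1$, equal to $1$ on $[1,T_0-1]$. In view of the next section, we let the spatial cutoff vary in the space $C(\Tu,\R)$.

\begin{prpstn}\label{proplocal}
There are $\varepsilon,\rho>0$ such that, whenever $\nr{v}<\varepsilon$ and $\nor{\tilde q-q}{L^\infty}<\varepsilon$, there is exactly one $\Phi=\Theta(v,\tilde q)\in L^2$ with $\nr{\Phi}<\rho$ for which the control
\[
g=\varphi(t)\,\tilde q(x)\,e^{it\partial_x^2}\Phi
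\]
steers \eqref{control} from $u(0)=v$ to $u(T_0)=0$. The map $\Theta$ is smooth, and $\Theta(\tau_hv,\tau_hq)=\tau_h\Theta(v,q)$ for small $|h|$.
\end{prpstn}
\begin{proof}
By Proposition \ref{propcauchy}, $F(\Phi,v,\tilde q)=u(T_0)$ is a smooth map with values in $L^2$, and $F(0,0,q)=0$. The cubic term has zero derivative at $u=0$, so
\[
\partial_\Phi F(0,0,q)=-ie^{iT_0\partial_x^2}S,\qquad S=\int_0^{T_0}\varphi(t)\,e^{-it\partial_x^2}\,q\,e^{it\partial_x^2}\,dt.
\]
The operator $S$ is bounded and self-adjoint on $L^2$, and $S\ge\mathrm{Id}$ by \eqref{obs}. Hence it is invertible, and the implicit function theorem provides $\varepsilon$, $\rho$ and $\Theta$. The last assertion follows from the uniqueness of $\Phi$, because $F$ commutes with $\tau_h$ and $\tau_h$ is an isometry.
\end{proof}

\section{Regularity from translation invariance}
\begin{lmm}\label{lemreg}
Let $s\ge0$, $v\in H^s$ and $q\in C^\infty(\Tu,\R)$. Let $G$ be a smooth map from a neighbourhood of $(v,q)$ in $L^2\times C(\Tu,\R)$ to $C([0,T],L^2)$, such that
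\[
G(\tau_hv,\tau_hq)=\tau_hG(v,q)\quad\text{for small }|h|.
\]
Then $g=G(v,q)$ belongs to $C([0,T],H^s)$.
\end{lmm}
\begin{proof}
Write $s=m+\sigma$ with $m$ an integer and $0\le\sigma<1$. The curve $z(h)=(\tau_hv,\tau_hq)$ is of class $C^m$ in $L^2\times C(\Tu,\R)$. Hence $h\mapsto\tau_hg=G(z(h))$ is of class $C^m$ near $0$, with values in $C([0,T],L^2)$. Its derivatives are the distributions $\tau_h\partial_x^jg$, so $g\in C([0,T],H^m)$.

Suppose now that $\sigma>0$. By the chain rule, $\tau_h\partial_x^mg$ is a smooth, hence locally Lipschitz, function of $(z(h),z'(h),\dots,z^{(m)}(h))$. So there are $C,h_0>0$ such that
\begin{equation}\label{modulus}
\sup_t\nr{(\tau_h-1)\partial_x^mg(t)}\le C\big(\nor{(\tau_h-1)v}{H^m}+|h|\big),\qquad|h|\le h_0.
\end{equation}
By Parseval's identity, $\nor{f}{H^\sigma}^2$ is equivalent to
\[
\nr{f}^2+\int_{|h|\le h_0}\nr{(\tau_h-1)f}^2\frac{dh}{|h|^{1+2\sigma}}.
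\]
As $v\in H^{m+\sigma}$ and $\sigma<1$, the right side of \eqref{modulus} is square integrable for the measure $|h|^{-1-2\sigma}dh$. Thus $\partial_x^mg(t)\in H^\sigma$ for every $t$. Continuity in $t$ follows by dominated convergence.
\end{proof}

\section{Stabilization and global controllability}
\begin{proof}[Proof of Theorem \ref{thmstab}]
Let $\omega$ be a nonempty open set on which $a^2>\eta$. The solution satisfies $i\partial_tu+\partial_x^2u=Vu$ with $V=\lambda|u|^2-ia^2$. By \eqref{shortL4}, condition \eqref{hypV} holds for every $T$ with
\[
M=C\big(1+\nor{a}{L^\infty}^2+|\lambda|R_0^2\big)^2.
\]
By \eqref{mass}, $\nr{u(t)}$ is nonincreasing and $2\eta\intT\nor{u}{L^2(\omega)}^2dt\le\nr{u_0}^2$. So Proposition \ref{propkey} yields
\[
T\nr{u(T)}^2\le\intT\nr{u}^2dt\le K\Big(2+\frac1{2\eta}\Big)\nr{u_0}^2.
\]
For $T_*=4K(2+\frac1{2\eta})$, this reads $\nr{u(T_*)}\le\frac12\nr{u_0}$. Iterating, we obtain the theorem with $\gamma=(\log2)/T_*$. The lower bound on $\gamma$ follows from the values of $K$ and $M$.
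\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcontrol}]
We first steer $u_0$ to $0$. Take $q$, $\varphi$, $T_0$, $\varepsilon$, $\rho$ and $\Theta$ from Section \ref{seclocal}. They depend only on $\omega$ and $\lambda$. Let $\gamma$ be the rate given by Theorem \ref{thmstab} for $a=\sqrt q$, and set
\[
T_1=2+\gamma^{-1}\log(1+2R_0/\varepsilon),\qquad T'=T_1+T_0.
\]
Choose $\theta\in C_0^\infty(]0,T_1[)$, $0\le\theta\le1$, equal to $1$ on $[1,T_1-1]$. Let $y$ solve \eqref{general} on $[0,T_1]$ with $p=\theta(t)q(x)$, no source, and $y(0)=u_0$. Its norm is nonincreasing, and Theorem \ref{thmstab} applies on $[1,T_1-1]$. Hence $\nr{y(T_1)}<\varepsilon$, and the control
\begin{equation}\label{defg}
g(t)=\begin{cases}
-i\theta(t)\,q\,y(t),&0\le t\le T_1,\\[2pt]
\varphi(t-T_1)\,q\,e^{i(t-T_1)\partial_x^2}\,\Theta(y(T_1),q),&T_1\le t\le T',
\end{cases}
\end{equation}
steers $u_0$ to $0$ in time $T'$. It is continuous with values in $L^2$, compactly supported in $]0,T'[\times\omega$, and $\nr{g(t)}\le\max(R_0,\rho)$.

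Keep $T_1$, $\theta$, $\varphi$ and $\Theta$ fixed, and let $(u_0,q)$ vary slightly in $L^2\times C(\Tu,\R)$. The condition $\nr{y(T_1)}<\varepsilon$ persists. By Propositions \ref{propcauchy} and \ref{proplocal}, formula \eqref{defg} then defines a smooth map $G$ with values in $C([0,T'],L^2)$, and $G(\tau_hu_0,\tau_hq)=\tau_hG(u_0,q)$ for small $|h|$. By Lemma \ref{lemreg}, $g\in C([0,T'],H^s)$ whenever $u_0\in H^s$.

Finally, let $g_1$ be the control built in the same way for the datum $\overline{u_1}$, let $y_1$ be the corresponding trajectory, and put $T=2T'$. On $[T',T]$, the function $\overline{y_1(T-t)}$ solves the controlled equation with control $\overline{g_1(T-t)}$, and it goes from $0$ to $u_1$. Joining the two controls, which vanish near $t=T'$, proves the theorem. The bound on $T$ follows from the bound on $\gamma$.
\end{proof}

\begin{rmrk}
Lemma \ref{lemreg} also applies to the maps that give the trajectory and the free wave in \eqref{defg}. So $u\in C([0,T],H^s)$ if $u_0,u_1\in H^s$. If $u_0$ and $u_1$ are $C^\infty$, the equations then show that $u$ and $g$ belong to $C^\infty([0,T]\times\Tu)$.
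\end{rmrk}

\begin{rmrk}\label{rmkDN}
For the Dirichlet (resp.\ Neumann) problem on $]0,\pi[$, extend the data to odd (resp.\ even) functions on $\Tu$. This identifies the domain of $(-\Delta_D)^{s/2}$ (resp.\ $(-\Delta_N)^{s/2}$) with the odd (resp.\ even) elements of $H^s(\Tu)$. Extend $a$ evenly, and choose $q$ even and supported in $\omega\cup(-\omega)$. The equations and the map $F(\cdot,\cdot,q)$ then commute with $f(x)\mapsto\pm f(-x)$. By the uniqueness statements of Propositions \ref{propcauchy} and \ref{proplocal}, the solutions and the control have the parity of the data. Both theorems follow by restriction to $]0,\pi[$.
\end{rmrk}

\end{document}
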